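\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\overline{\mathbb D}}}
\newcommand{\A}{{\cal A}}
\newcommand{\PSH}{{\operatorname{PSH}}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medbreak\noindent{\it Proof:}\rm}{\hfill$\square$\medbreak}
\newenvironment{prooftx}[1]{\medbreak\noindent{\it #1:}\rm}{\hfill$\square$\medbreak}

\title{\Large\bf AN ELEMENTARY PROOF OF THE DISC FORMULA
FOR THE RELATIVE EXTREMAL FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove the disc formula of Edigarian and Sigurdsson for the relative
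extremal function on a complex manifold without using Stein theory or
the Poletsky--Rosay theorem.
\end{abstract}

\section{Introduction}

Let $X$ be a connected, second countable complex manifold of dimension
$n$, and let $A\subset X$ have characteristic function $\chi_A$. Put
$$
\omega(\cdot,A,X)=\sup\{u\in\PSH(X)\,;\, u\leq-\chi_A\}.
$$
The {\it relative extremal function} of $A$ is the upper semicontinuous
regularization $\omega^*(\cdot,A,X)$. By a {\it disc} we mean a
continuous map $\cD\to X$ which is holomorphic in the unit disc $\D$,
and we write $\A(X)$ for the set of all discs. Let $\sigma$ be the
rotation invariant probability measure on $\T=\partial\D$. For a Borel
set $A$ we put $\sigma_f(A)=\sigma(\T\cap f^{-1}(A))$ and
$$
\Omega(x,A,X)=\inf\{-\sigma_f(A)\,;\, f\in\A(X),\ f(0)=x\}.
$$
The mean value inequality for $u\circ f$ gives
\begin{equation}\label{eq:easy}
\omega(\cdot,A,X)\leq\Omega(\cdot,A,X).
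\end{equation}

For open sets the two sides are equal, by the Poletsky--Rosay theorem.
According to it, the largest plurisubharmonic minorant of an upper
semicontinuous function $\varphi$ is
$x\mapsto\inf\{\int_\T\varphi\circ f\,d\sigma\,;\,f\in\A(X),\ f(0)=x\}$.
See \cite{P1}, \cite{P2}, and \cite{BS} for domains in $\C^n$, and
\cite{LS1}, \cite{R1}, and \cite{LS2} for manifolds.

A set $A$ is {\it locally pluriregular} if $\omega^*(a,A\cap U,U)=-1$
whenever $U$ is open and $a\in A\cap U$. Extending a result of Poletsky
\cite{P2}, Edigarian and Sigurdsson \cite{ES} proved that such sets
satisfy $\Omega(\cdot,\overline A,X)\leq\omega(\cdot,A,X)$. Their proof
relies on the Poletsky--Rosay theorem, on Rosay's Stein neighbourhoods
together with an embedding and a holomorphic retraction, and on two
lemmas of \cite{LS1} about families of discs. The later proofs of the
Poletsky--Rosay theorem in \cite{R2}, \cite{DF}, and \cite{BK} replace
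Rosay's neighbourhoods by the solution of a non-linear Cousin problem.

In Section 2 we prove the theorem of Edigarian and Sigurdsson without
any of these tools. (See Th.~\ref{th:main}.) We only change a disc in
one chart and one direction at a time, and the analysis comes down to
one application of the contraction principle to the Cauchy transform
in $\D$.

In Section 3 we add standard facts on pluripolar sets in $\C^n$ and pass
to arbitrary Borel sets. We recover Theorems 3.1 and 3.3 of \cite{ES},
the second one without its hypothesis that $X$ is a Josefson manifold.
(See Cors.~\ref{cor:borel} and \ref{cor:liouville}.) The variants for
subsets of the boundary of a domain in \cite[Section 4]{ES} are not
treated here.

\section{Deformation of analytic discs}

\begin{theorem}[{\cite[Th.~2.1]{ES}}]\label{th:main}
Every locally pluriregular set $A$ in a complex manifold $X$ satisfies
$\Omega(\cdot,\overline A,X)\leq\omega(\cdot,A,X)$. If in addition $A$
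is closed, then $\Omega(\cdot,A,X)=\omega(\cdot,A,X)$.
\end{theorem}

Let $d$ be the distance of a complete hermitian metric on $X$, and let
$B_r=\{t\in\C^n\,;\,|t|<r\}$. We call a disc $h$ {\it movable} if
$h=H(\cdot,0)$ for some $r>0$ and some continuous map
$H:\cD\times B_r\to X$ such that $H(\cdot,t)$ is a disc for every
$t\in B_r$ and $H(w,\cdot)$ is locally biholomorphic for every
$w\in\cD$. Such a map is holomorphic on $\D\times B_r$, and by Cauchy's
formula $\partial_tH$ is continuous on $\cD\times B_r$. It is a
dominating spray of the kind used in \cite{DF}, but we need no
existence theorem for sprays. A constant disc $x_0$ is movable, with
$H(w,t)=x_0+t$ in a chart, and each of our deformations will preserve
movability.

The following result supplies all the discs we need. If $W$ is a subset
of $\cD\times X$, we write $W_w=\{x\,;\,(w,x)\in W\}$.

\begin{theorem}\label{th:graph}
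Let $h$ be a movable disc, $W$ be an open neighbourhood of its graph in
$\cD\times X$, and $\varphi:X\to[-1,0]$ be upper semicontinuous. Then
there is an upper semicontinuous function $u:W\to[-1,0]$ such that
\begin{description}
\item{\rm(1)} $u(w,\cdot)$ is a plurisubharmonic minorant of $\varphi$
on $W_w$ for every $w$, and
\item{\rm(2)} for every $\varepsilon>0$ there is a movable disc $g$
with graph in $W$, $g(0)=h(0)$, and
$$
\int_\T\varphi\circ g\,d\sigma<\int_\T u(w,h(w))\,d\sigma(w)+\varepsilon.
$$
\end{description}
\end{theorem}

When $W=\cD\times X$ and $h$ is constant, this gives the
Poletsky--Rosay theorem for bounded functions. We construct $u$ by
repeated averaging over circles, a method of Edgar \cite{E} and of Bu
and Schachermayer \cite{BS}. Each averaging is realized by the next
lemma. The substitution $z=w^k$ in it is the usual device of the subject
\cite{P1}, \cite{BS}. The idea of correcting a nearly holomorphic disc
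is Rosay's \cite{R2}, and related reductions to a
$\bar\partial$-equation appear in \cite{CST} and \cite{BK}. Here we
make the correction in the parameter of the spray, which leads to an
explicit equation and produces the next spray as well.

Let $Y\subset X$ be a chart, identified with an open subset of $\C^n$,
and let $v\in\C^n$. We denote by $Y_v$ the open set
$\{x\in Y\,;\,x+\cD v\subset Y\}$, and we agree that $x+0=x$ also for
$x\in X\setminus Y$.

\begin{lemma}\label{lemma:push}
Let $h$ be a movable disc and $\rho:\C\to[0,1]$ be a smooth function
such that $h$ maps $K=\cD\cap\supp\rho$ into $Y_v$. Then for all large
$k$ there are movable discs $g_k$ with $g_k(0)=h(0)$ and
$$
\sup_{w\in\cD}d\big(g_k(w),\,h(w)+w^k\rho(w)v\big)\to0,
\qquad k\to\infty.
$$
\end{lemma}

In the proof we use the Cauchy transform, normalized to vanish at $0$,
$$
Tf(w)=\frac1\pi\int_\D\Big(\frac1{w-\zeta}+\frac1\zeta\Big)
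f(\zeta)\,d\lambda(\zeta),\qquad f\in C(\cD,\C^n),
$$
where $\lambda$ is the area measure. It is classical that $Tf$ is
H\"older continuous on $\cD$, and that if $f$ is locally H\"older
continuous in $\D$, then $Tf$ is $C^1$ in $\D$ with
$\partial_{\bar w}Tf=f$. (See \cite[Ch.~I]{V}.) The kernel is bounded
in $L^{3/2}(\D)$ uniformly in $w$, and $\zeta^k\to0$ in $L^3(\D)$, so
H\"older's inequality gives
\begin{equation}\label{eq:small}
\|T(\zeta^kf)\|_\infty\leq c_k\|f\|_\infty,\qquad\text{where } c_k\to0.
\end{equation}

\begin{prooftx}{Proof of Lemma \ref{lemma:push}}
Write $h=H(\cdot,0)$ as in the definition. After rescaling $t$ we may
assume that $H$ is defined on $\cD\times B_3$ and maps $K\times B_3$
into $Y_v$. On $H^{-1}(Y_v)$ we put, for $k\geq1$,
$$
G_k(w,t)=H(w,t)+w^k\rho(w)v,\qquad
b(w,t)=-\partial_{\bar w}\rho(w)\,\big(\partial_tH(w,t)\big)^{-1}v,
$$
and on $(\cD\setminus K)\times B_3$ we put $G_k=H$ and $b=0$. These two
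open sets cover $\cD\times B_3$, and the definitions agree on their
intersection. Thus $G_k$ and $b$ are continuous, holomorphic in $t$,
and smooth on $\D\times B_3$, and every $G_k(w,\cdot)$ is locally
biholomorphic. If a $C^1$ map $t:\D\to B_3$ satisfies
\begin{equation}\label{eq:dbar}
\partial_{\bar w}t=w^k\,b(w,t),
\end{equation}
then $w\mapsto G_k(w,t(w))$ is holomorphic. Indeed, where $(w,t(w))$
lies in the first set, its $\bar w$-derivative is
$\partial_tH\,\partial_{\bar w}t+w^k(\partial_{\bar w}\rho)v=0$, and
outside $K$ the map $t$ is holomorphic and $G_k=H$.

We solve (\ref{eq:dbar}) with a parameter $s\in B_1$. Let $L$ be a
bound for $|b|$ and $\|\partial_tb\|$ on $\cD\times\overline B_2$, and
take $k$ so large that $Lc_k<1/2$. The continuous maps
$\tau:\cD\times B_1\to\overline B_1$ which are holomorphic in the second
variable form a complete metric space in the supremum norm. By
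(\ref{eq:small}), the right-hand side of
$$
\tau(\cdot,s)=T\big(\zeta^k\,b(\zeta,s+\tau(\zeta,s))\big)
$$
maps this space into itself and has Lipschitz constant at most $Lc_k$.
Hence the equation has a solution $\tau_k$, and we have
$|\tau_k|\leq Lc_k$ and $\tau_k(0,s)=0$. Being a Cauchy transform,
$\tau_k(\cdot,s)$ is H\"older continuous. The argument of $T$ is then
locally H\"older continuous in $\D$, so $t=s+\tau_k(\cdot,s)$ is a $C^1$
solution of (\ref{eq:dbar}). Therefore
$$
H_k(w,s)=G_k(w,s+\tau_k(w,s))
$$
is a continuous family of discs. For $|s|<1/2$ the Cauchy estimates give
$\|\partial_s\tau_k\|\leq2Lc_k<1$, so $H_k(w,\cdot)$ is locally
biholomorphic on $B_{1/2}$. Thus $g_k=H_k(\cdot,0)$ is movable, and
$g_k(0)=G_k(0,0)=h(0)$. The last assertion holds because $\tau_k\to0$
uniformly and $(w,z,t)\mapsto H(w,t)+z\rho(w)v$ is uniformly continuous
on $\cD\times\cD\times\overline B_1$.
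\end{prooftx}

\begin{prooftx}{Proof of Th.~\ref{th:graph}}
Let ${\cal F}$ be the set of movable discs $f$ with graph in $W$ and
$f(0)=h(0)$. For an upper semicontinuous function $\psi:W\to[-1,0]$ put
$$
I(\psi)=\inf_{f\in{\cal F}}\int_\T\psi(w,f(w))\,d\sigma(w).
$$
Given a chart $Y$ and a vector $v$, let $W'$ be the open set of all
$(w,x)\in W$ with $x\in Y_v$ and $x+\cD v\subset W_w$. We define
$$
M\psi(w,x)=\int_\T\psi(w,x+zv)\,d\sigma(z)\quad\text{on } W',
\qquad M\psi=0\quad\text{on } W\setminus W',
$$
and $S\psi=\min\{\psi,M\psi\}$. These functions take values in $[-1,0]$,
and they are upper semicontinuous by Fatou's lemma. We claim that
\begin{equation}\label{eq:claim}
I(\psi)\leq I(S\psi).
\end{equation}

Take $f\in{\cal F}$ and $\eta>0$, and let $E$ be the Borel set of all
$w\in\T$ such that $M\psi<\psi$ at $(w,f(w))$. The graph of $f$ over
$E$ lies in $W'$. By the regularity of $\sigma$ there are a compact set
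$E_0\subset E$ and an open set $N\supset E$ in $\C$ such that
$\sigma((\T\cap N)\setminus E_0)<\eta$ and the graph of $f$ over
$\cD\cap N$ lies in $W'$. Choose a smooth $\rho:\C\to[0,1]$ with support
in $N$ and $\rho=1$ on $E_0$. Then
$$
F(w,z)=\big(w,f(w)+z\rho(w)v\big)
$$
maps $\cD\times\cD$ onto a compact subset of $W$. Hence the discs $g_k$
which Lemma~\ref{lemma:push} associates to $f$ and $\rho$ belong to
${\cal F}$ for large $k$.

The image of $\sigma$ under $w\mapsto(w,w^k)$ tends weakly to
$\sigma\times\sigma$, as one sees by testing on the monomials $w^pz^q$,
$p,q\in{\mathbb Z}$. So the image of $\sigma$ under
$w\mapsto(w,g_k(w))$ tends weakly to the image of $\sigma\times\sigma$
under $F$. Since $\psi$ is bounded and upper semicontinuous, we get
$$
I(\psi)\leq\limsup_{k\to\infty}\int_\T\psi(w,g_k(w))\,d\sigma(w)
\leq\int_\T\int_\T\psi(F(w,z))\,d\sigma(z)\,d\sigma(w).
$$
The inner integral is $M\psi(w,f(w))$ for $w\in E_0$ and $\psi(w,f(w))$
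for $w\notin N$, and in both cases this equals $S\psi(w,f(w))$. The
remaining $w$ form a set of measure less than $\eta$, so
$I(\psi)\leq\int_\T S\psi(w,f(w))\,d\sigma(w)+\eta$. This proves
(\ref{eq:claim}).

Now consider the pairs $(Y,v)$ with $Y$ in a fixed countable atlas and
$v\in({\mathbb Q}+i{\mathbb Q})^n$. List their operators as
$S_1,S_2,\dots$, with every pair occurring infinitely often. Put
$\psi_0(w,x)=\varphi(x)$ and $\psi_m=S_m\psi_{m-1}$. The sequence
$\psi_m$ decreases to an upper semicontinuous function
$u:W\to[-1,0]$. By (\ref{eq:claim}) and monotone convergence,
$$
I(\psi_0)\leq I(\psi_m)\leq\int_\T\psi_m(w,h(w))\,d\sigma(w)
\to\int_\T u(w,h(w))\,d\sigma(w),
$$
which gives (2). For each listed pair we have $u\leq M\psi_{m-1}$ for
infinitely many $m$, and hence $u\leq Mu$. This means that
$$
u(w,x)\leq\int_\T u(w,x+zv)\,d\sigma(z)
\qquad\text{if } x+\cD v\subset Y\cap W_w.
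$$
By upper semicontinuity and Fatou's lemma the inequality extends from
rational $v$ to all $v$, and (1) follows.
\end{prooftx}

It remains to pass to a limit. The scheme of successive approximation
and the choice of the neighbourhoods $U_m$ below follow \cite{ES}.

\begin{prooftx}{Proof of Th.~\ref{th:main}}
Fix $x_0\in X$ and $\varepsilon\in(0,1)$. For $m\geq1$ put
$\delta_m=2^{-m}\varepsilon$, write
$B^m_a=\{x\in X\,;\,d(x,a)<\delta_m\}$, and define
$$
U_m=\bigcup_{a\in A}\{x\in B^m_a\,;\,
\omega^*(x,A\cap B^m_a,B^m_a)<-1+\delta_m\}.
$$
This set is open, its points are within $\delta_m$ of $A$, and it
contains $A$ by local pluriregularity.

First apply Th.~\ref{th:graph} to the constant disc $x_0$, with
$W=\cD\times X$ and $\varphi=-\chi_{U_1}\leq-\chi_A$. By (1) we have
$u(w,x_0)\leq\omega(x_0,A,X)$, so (2) gives a movable disc $h_1$ with
$h_1(0)=x_0$ and
$$
-\sigma_{h_1}(U_1)<\omega(x_0,A,X)+\varepsilon.
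$$
Given $h_m$, apply Th.~\ref{th:graph} to it with
$W=\{(w,x)\,;\,d(x,h_m(w))<2\delta_m\}$ and
$\varphi=-\chi_{U_{m+1}}\leq-\chi_A$. Suppose that $h_m(w)\in U_m$, and
take a corresponding point $a\in A$. Then $B^m_a\subset W_w$, so (1)
yields
$$
u(w,h_m(w))\leq\omega(h_m(w),A\cap B^m_a,B^m_a)<-1+\delta_m.
$$
For all other $w$ we have $u(w,h_m(w))\leq0$. Thus (2), with error
$\delta_m$, gives a movable disc $h_{m+1}$ with $h_{m+1}(0)=x_0$,
$$
d(h_{m+1},h_m)<2\delta_m\ \text{ on }\cD,\qquad
-\sigma_{h_{m+1}}(U_{m+1})<-\sigma_{h_m}(U_m)+2\delta_m.
$$
The discs $h_m$ converge uniformly to a disc $f$ with $f(0)=x_0$, and
$-\sigma_{h_m}(U_m)<\omega(x_0,A,X)+3\varepsilon$ for all $m$. If
$h_m(w)\in U_m$ for infinitely many $m$, then $f(w)\in\overline A$.
By Fatou's lemma,
$$
\sigma_f(\overline A)\geq\limsup_{m\to\infty}\sigma_{h_m}(U_m)
\geq-\omega(x_0,A,X)-3\varepsilon.
$$
Letting $\varepsilon\to0$ we obtain the first assertion, and
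(\ref{eq:easy}) then gives the second.
\end{prooftx}

\section{Borel sets and pluripolar sets}

A subset of $X$ is {\it pluripolar} if it is locally contained in the
$-\infty$ set of a plurisubharmonic function $\not\equiv-\infty$. If one
such function on all of $X$ can be found for each pluripolar set, then
$X$ is called a {\it Josefson manifold}.

\begin{theorem}\label{th:borel}
For every Borel set $A$ in a complex manifold $X$ there is
$u\in\PSH(X)$ such that $\Omega(\cdot,A,X)\leq u\leq0$ and
$\{x\in A\,;\,u(x)>-1\}$ is pluripolar.
\end{theorem}

We use three standard facts, in which $B$ is a ball in $\C^n$ and
$E,P\subset B$. The first follows from Josefson's theorem \cite{J}.
The other two are due to Bedford and Taylor \cite[Sections 7 and 8]{BT},
the last one by way of Choquet's capacitability theorem.
\begin{description}
\item{(a)} Countable unions of pluripolar sets in $\C^n$ are
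pluripolar, and $\omega^*(\cdot,E\cup P,B)=\omega^*(\cdot,E,B)$ if $P$
is pluripolar.
\item{(b)} The set $\{\omega(\cdot,E,B)<\omega^*(\cdot,E,B)\}$ is
pluripolar.
\item{(c)} A non-pluripolar Borel set in $\C^n$ has a non-pluripolar
compact subset.
\end{description}
They have the following well-known consequence, a form of which is also
used in \cite{ES}.

\begin{lemma}\label{lemma:regular}
Every non-pluripolar Borel set in $X$ contains the closure of a
non-empty locally pluriregular set.
\end{lemma}

\begin{proof}
By (c) the set has a non-pluripolar compact subset $K$ lying in a chart.
Let $\{V_j\}$ be a countable basis of the chart consisting of balls.
By (a) and (b),
$$
P=\bigcup_j\{x\in K\cap V_j\,;\,\omega^*(x,K\cap V_j,V_j)>-1\}
$$
is pluripolar, so $R=K\setminus P$ is non-empty, and
$\overline R\subset K$. If $U$ is open and $x\in R\cap U$, choose $j$
with $x\in V_j\subset U$. Then (a) gives
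$$
\omega^*(x,R\cap U,U)\leq\omega^*(x,R\cap V_j,V_j)
=\omega^*(x,K\cap V_j,V_j)=-1.
$$
\end{proof}

\begin{prooftx}{Proof of Th.~\ref{th:borel}}
Let ${\cal R}$ be the family of locally pluriregular sets $R$ with
$\overline R\subset A$, the empty set included. It is closed under
finite unions. For $R\in{\cal R}$ the plurisubharmonic function
$u_R=\omega^*(\cdot,R,X)$ equals $-1$ on $R$, so it coincides with
$\omega(\cdot,R,X)$. By Th.~\ref{th:main},
$$
\Omega(\cdot,A,X)\leq\Omega(\cdot,\overline R,X)\leq u_R\leq0.
$$
Put $u=\inf_{R\in{\cal R}}u_R$. For each rational $q$, countably many of
the open sets $\{u_R<q\}$ cover $\{u<q\}$. Hence $u=\inf_ju_{R_j}$ for
some sequence $R_j$ in ${\cal R}$, which we may take increasing. As a
decreasing limit, $u$ is plurisubharmonic. If the Borel set
$A\cap\{u>-1\}$ were not pluripolar, it would contain a non-empty
$R\in{\cal R}$ by Lemma~\ref{lemma:regular}. This is impossible, since
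$u\leq u_R=-1$ on $R$.
\end{prooftx}

\begin{corollary}[{\cite[Th.~3.1]{ES}}]\label{cor:borel}
On a relatively compact domain $X$ in a Josefson manifold, the
inequality $\Omega(\cdot,A,X)\leq\omega^*(\cdot,A,X)$ holds for all
Borel sets $A\subset X$.
\end{corollary}

\begin{proof}
Take $u$ from Th.~\ref{th:borel}. On the larger manifold there is a
plurisubharmonic function $p\not\equiv-\infty$ which is $-\infty$ on
$A\cap\{u>-1\}$, and after subtracting a constant we have $p\leq0$ on
$X$. Then $u+\varepsilon p\leq-\chi_A$ for all $\varepsilon>0$. So
$u\leq\omega^*(\cdot,A,X)$ wherever $p$ is finite, which is almost
everywhere. Both functions are plurisubharmonic, so the inequality holds
everywhere.
\end{proof}

For Josefson manifolds the next result is Th.~3.3 of \cite{ES}. For the
equivalence of (1) and (3) see also \cite{R1}.

\begin{corollary}\label{cor:liouville}
On any complex manifold $X$ the following are equivalent.
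\begin{description}
\item{\rm(1)} $X$ has no non-constant bounded plurisubharmonic function.
\item{\rm(2)} $\Omega(\cdot,A,X)\equiv-1$ for every non-pluripolar Borel
set $A$.
\item{\rm(3)} $\Omega(\cdot,U,X)\equiv-1$ for every non-empty open
set $U$.
\end{description}
\end{corollary}

\begin{proof}
If $A$ is not pluripolar, the bounded function $u$ of
Th.~\ref{th:borel} takes the value $-1$. Under (1) it is identically
$-1$, and (2) follows. Clearly (2) implies (3). If (1) fails, there is
$u\in\PSH(X)$ with $\sup u=0$ for which $U=\{u<-1\}$ is non-empty.
Then $u\leq\Omega(\cdot,U,X)$ by (\ref{eq:easy}), so (3) fails.
\end{proof}

\end{document}
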